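\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\wotimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\chr}{char}

\newenvironment{romanenumerate}
 {\begin{enumerate}\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}}
 {\end{enumerate}}

\title{The existence of superinvolutions for arbitrary gradings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A necessary and sufficient condition is given for a finite dimensional
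graded simple superalgebra, over any field and with any abelian grading
group, to have a superantiautomorphism whose square is a prescribed
character of the group. It yields Albert and Albert-Riehm Theorems for
all graded division superalgebras. For matrix superalgebras the graded
Albert Theorem of Elduque and Villa may fail, and the fields and groups
for which it holds are determined. There are just two obstructions: a
subgroup $\bZ_4\times\bZ_4$ if the characteristic is not $2$, and an odd
element of order greater than $2$ if $-1$ is not a square. Up to Morita
equivalence, the theorem holds over any commutative ring containing
$\frac12$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Two classical results decide when a central simple algebra
carries an involution. For the first kind, Albert showed that an
antiautomorphism suffices, so the only obstruction is twice the Brauer
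class. For the second kind the obstruction is the corestriction, by the
Albert-Riehm Theorem (see \cite{riehm,scharl,kmrt}).

Elduque and Villa \cite{EV} treated central simple $\bZ_2$-graded
algebras over fields of characteristic not $2$. Their graded Albert
Theorem says that such an algebra, if it has a superantiautomorphism of
the first kind, has one whose square is the grading automorphism $\nu$.
They also extended the Albert-Riehm Theorem, and proved that a central
division superalgebra with nonzero odd part has no superinvolution of the
first kind. Related results for $\bZ_2$-gradings are due to Jaber
\cite{jaber1,jaber2}, the second of these papers allowing any
characteristic.

The study of gradings on the classical Lie algebras and superalgebras
calls for involutions that preserve a grading by an arbitrary abelian
group $G$. These have been classified over algebraically closed fields
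\cite{BZ,EK,HK}, and on simple real graded division algebras \cite{BKR}.
Over any field, Elduque, Kochetov and Rodrigo-Escudero
\cite[Theorem 3.1]{EKR} describe the involutions of a graded simple
algebra by hermitian and skew-hermitian forms over a graded division
algebra with involution. We are not aware of a result that decides, in
this generality, whether an involution exists. The aim of this paper is
to settle the existence problem for every field, every abelian group $G$
with a parity $G\to\bZ_2$, and every finite dimensional graded simple
superalgebra, central or not.

The general answer is Theorem \ref{th:criterion}. Write $A$ as a matrix
algebra over a graded division superalgebra $D$, and prescribe both the
action on the center and the square, which may be any character of $G$.
Then existence is decided by three explicit conditions on the degrees of
the rows and on one arbitrarily chosen superantiautomorphism of $D$. It
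follows that the three results of \cite{EV} hold for all graded division
superalgebras (Theorems \ref{th:firstkind}, \ref{th:albert} and
\ref{th:riehm}).

One would like the graded Albert Theorem to hold as it stands, for all
central simple superalgebras and all $G$. This is false, and Theorem
\ref{th:range} gives its exact range. Over a field $F$, it holds for all
$G$-graded central simple superalgebras if and only if
\begin{itemize}
\item $\chr F=2$, or $G$ has no subgroup isomorphic to
$\bZ_4\times\bZ_4$; and
\item $-1$ is a square in $F$, or every odd element of $G$ has order $2$.
\end{itemize}
The theorem of \cite{EV} is the case $G=\bZ_2$, $\chr F\ne2$. When the
conclusion fails for $A$, it holds for a suitably graded $M_2(A)$. A
version up to Morita equivalence is proved over commutative rings
containing $\frac12$ (Theorem \ref{th:rings}), in analogy with the
ungraded results of Saltman \cite{saltman} and Knus, Parimala and
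Srinivas \cite{KPS}.

The proofs for the first kind rest on the asymmetry of an
antiautomorphism, introduced by Cortella and Tignol \cite{CT}. Being
canonical, it has degree zero for every grading. This replaces the
induction and most of the case analysis of \cite{EV}.

\smallskip

Section 2 fixes the notation and collects the structure theory. The
criterion is proved in Section 3. Section 4 constructs the asymmetry and
applies it to superinvolutions of the first kind. The graded Albert
Theorem, its range and its version over rings occupy Section 5, and
Section 6 treats the second kind.

\section{Basic Concepts}

\subsection{Definitions and Notations}

Let $G$ be an abelian group, written additively, and let
$p:G\to\bZ_2$ be a homomorphism. A \emph{superalgebra} is a unital
associative $G$-graded algebra $A=\bigoplus_{g\in G}A_g$. Its even and
odd parts, relative to $p$, are denoted by $A^+$ and $A^-$, while $A_0$
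is the component of degree zero. An ordinary superalgebra with a
compatible $\Gamma$-grading corresponds to $G=\Gamma\times\bZ_2$, and
$p=0$ gives plain graded algebras. \emph{In characteristic $2$ signs play
no role, and we take $p=0$.}

We write $(-1)^g=(-1)^{p(g)}$, and
$(-1)^{xy}=(-1)^{p(\deg x)p(\deg y)}$, $(-1)^x=(-1)^{\deg x}$ for
homogeneous $x,y$. A \emph{superantiautomorphism} is an additive, degree
preserving bijection $\sigma$ with
$\sigma(xy)=(-1)^{xy}\sigma(y)\sigma(x)$. It is a \emph{superinvolution}
if $\sigma^2=\id$. Isomorphisms also preserve degrees. The graded tensor
product is denoted by $\wotimes$ and the superopposite algebra by $A^s$.
For a homogeneous unit $u$ put $\iota_u(x)=(-1)^{ux}uxu^{-1}$.

A \emph{graded field} is a commutative graded ring $K\neq0$ with $K^-=0$
whose nonzero homogeneous elements are invertible. Throughout, $K$ is a
graded field, $F$ is the field $K_0$, and $H$ is the support of $K$. A
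\emph{central simple superalgebra} (CSS) over $K$ is a graded
$K$-algebra of finite rank, without proper nonzero graded ideals, whose
supercenter is $K$. It is a \emph{central division superalgebra} (CDS)
if its nonzero homogeneous elements are invertible. The basic case is
$K=F$, $H=0$. Allowing graded fields removes the hypothesis of
centrality, since every finite dimensional graded simple superalgebra is
a CSS over its supercenter. (An odd element $z$ of the supercenter has
$z^2=-z^2$, so it vanishes.)

\subsection{Structure theory}\label{ss:structure}

We use the following standard consequences of the graded density theorem
(see \cite[\S2.1]{EK}, and \cite[Chap.~IV]{lam}, \cite[\S2]{EV} for the
signs). Let $A$ be a CSS over $K$.

\smallskip
\noindent(a) There are a CDS $D$ and $g_1,\dots,g_r\in G$ such that
$A\simeq M_r(D)$, with $\deg(dE_{ij})=\deg d+g_i-g_j$. The support $T$ of
$D$ is a subgroup, and $T/H$ is finite. The \emph{multiplicity function}
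of $A$ is $n(x)=\#\{i: g_i\in x\}$, $x\in G/T$. We write $n(g)$ for
$n(g+T)$. The algebra $A$ determines $D$ up to isomorphism and $n$ up to
translation, and is determined by them.

\smallskip
\noindent(b) $A\wotimes_KA^s\simeq\End_K(A)$. The CSSs with isomorphic
$D$ form a class, and the classes form a group $BW_G(K)$ under
$\wotimes$, in which $A^s$ represents the inverse of $A$.

\smallskip
\noindent(c) (Skolem-Noether) Every $K$-linear automorphism of $A$ is
$\iota_u$ for a homogeneous unit $u$, unique up to a factor in $K$.
Indeed, by (b), the bimodule $A$ and its twist by the automorphism are
isomorphic up to a shift.

\smallskip
We take $g_1=0$, and $g_i=g_j$ whenever $g_i\equiv g_j\pmod T$. We put
$f=E_{11}$ and identify $D$ with $fAf$. Then
\[
A_0=\prod_{n(x)\ne0}S_x,\qquad S_x=M_{n(x)}(D_0).
\]
If $e\in S_x$ and $e'\in S_{x'}$ are primitive idempotents, then $eAe'$
has support $x-x'$, and each nonzero homogeneous $y\in eAe'$ has an
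inverse $y'\in e'Ae$, in the sense that $yy'=e$ and $y'y=e'$. Any period
of $n$ is the degree of a homogeneous unit of $A$, namely a monomial
matrix.

\subsection{Superantiautomorphisms}

A character $\theta:G\to F^\times$ acts on $A$ by
$x\mapsto\theta(\deg x)x$. The \emph{grading automorphism} $\nu$ is the
character $g\mapsto(-1)^g$. Fix an automorphism $\lambda$ of $K$ and a
character $\theta$ such that
\[
\lambda^2=\theta\ \text{on $K$},\qquad
\lambda(\theta(g))=\theta(g)\ \text{for all $g\in G$}.
\]
A \emph{$\lambda$-antiautomorphism} is a superantiautomorphism that
restricts to $\lambda$ on $K$. It is \emph{of the first kind} if
$\lambda=\id$, and \emph{of the second kind} otherwise. We look for one
with square $\theta$. If the support of $A$ generates $G$, the two
displayed conditions are necessary for this, as a map commutes with its
square.

We say that $n$ is \emph{symmetric about} $\gamma\in G$ if
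$n(\gamma-g)=n(g)$ for all $g\in G$.

\begin{lemma}\label{le:anti}
$A$ has a $\lambda$-antiautomorphism if and only if $D$ has one and $n$
is symmetric about some $\gamma\in G$.
\end{lemma}

\begin{proof}
A $\lambda$-antiautomorphism is a $\lambda$-semilinear isomorphism
$A\to A^s$, and the data attached to $A^s$ in (a) are $D^s$ and
$x\mapsto n(-x)$.
\end{proof}

\section{The existence criterion}

\noindent Let $A$ be a CSS over $K$, with the notation of
\S\ref{ss:structure}, and let $\sigma$ be a $\lambda$-antiautomorphism of
$A$. By (c), $\sigma^2=\iota_b\theta$ for a homogeneous unit $b$. If
$\deg b=0$ we call $(\sigma,b)$ a \emph{pair}. In this case
$\sigma(b)b\in F^\times$. Indeed, $\sigma$ commutes with $\sigma^2$ and
$\theta$, hence with $\iota_b$, and
$\sigma\iota_b=\iota_{\sigma(b)^{-1}}\sigma$. The pair is
\emph{normalized} if $\sigma(b)b=1$.

\begin{lemma}\label{le:transport}
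Let $\sigma^2=\iota_b\theta$, let $e\in A_0$ be a nonzero idempotent, and
let $y\in eA\sigma(e)$ and $y'\in\sigma(e)Ae$ have degrees $-\gamma$ and
$\gamma$, with $yy'=e$ and $y'y=\sigma(e)$. Put
\[
\rho(x)=(-1)^{xy}y\sigma(x)y'\quad(x\in eAe),\qquad c=y\sigma(y')b.
\]
Then $\rho$ is a $\lambda$-antiautomorphism of $eAe$, $c$ is a unit of
$eAe$ of the same degree as $b$, and $\rho^2=\iota_c\theta$. If
$\deg b=0$, then $\rho(c)c=\theta(\gamma)\sigma(b)b\,e$.
\end{lemma}

\begin{proof}
The assertion on $\rho$ is immediate. Since $\sigma^2(e)=beb^{-1}$, both
$c$ and $c'=(-1)^yb^{-1}\sigma(y)y'$ lie in $eAe$, and $cc'=c'c=e$.
Moreover,
\[
\rho^2(x)=y\sigma\bigl(y\sigma(x)y'\bigr)y'
=(-1)^yy\sigma(y')\sigma^2(x)\sigma(y)y'=(-1)^{bx}c\,\theta(x)\,c'.
\]
If $\deg b=0$, then
$\rho(c)=(-1)^yy\sigma(b)\sigma^2(y')\sigma(y)y'
=\theta(\gamma)\,y\sigma(b)b\,y'c'=\theta(\gamma)\sigma(b)b\,c'$.
\end{proof}

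With $e=1$ and $y=u\in A_0^\times$, the lemma shows that
\begin{equation}\label{eq:move}
(\sigma,b)\longmapsto\bigl(\iota_u\sigma,\;u\sigma(u)^{-1}b\bigr)
\end{equation}
takes normalized pairs to normalized pairs. With $e=f$, any nonzero
homogeneous $y\in fA\sigma(f)$ can be used, and $\rho$ acts on $D$. We
then say that $(\sigma,y)$ \emph{induces} $(\rho,\gamma)$.

\begin{lemma}\label{le:realize}
Let $\sigma$ be a $\lambda$-antiautomorphism of $A$.
\begin{romanenumerate}
\item If $(\sigma,y)$ induces $(\rho,\gamma)$, then
$\sigma(S_x)=S_{\gamma-x}$. In particular, $n$ is symmetric about
$\gamma$.
\item Any $\lambda$-antiautomorphism $\rho$ of $D$ is obtained from
$\sigma$ by a suitable choice of $y$.
\item If $\rho$ is a $\lambda$-antiautomorphism of $D$ and $n$ is
symmetric about $\gamma$, then $(\rho,\gamma)$ is induced by some
$(\sigma',y)$.
\end{romanenumerate}
\end{lemma}

\begin{proof}
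As $\deg y=-\gamma$, we have $\sigma(f)\in S_{\gamma+T}$. For a primitive
idempotent $e\in S_x$, the space $\sigma(eAf)=\sigma(f)A\sigma(e)$ has
support $x$, so $\sigma(e)\in S_{\gamma-x}$. This proves (i). Replacing
$y$ by $dy$, with $0\ne d\in D$ homogeneous, replaces $\rho$ by
$\iota_d\rho$, so (ii) follows from (c).

For (iii), let $(\sigma,y)$ induce $(\rho,\gamma_1)$. Then
$\gamma-\gamma_1$ is a period of $n$, so it is the degree of a unit $u$,
and $(\iota_u\sigma,yu^{-1})$ induces $(\rho,\gamma)$.
\end{proof}

Let $(\sigma,b)$ be a normalized pair. A component $S=M_m(D_0)$ of $A_0$
is \emph{critical} if $m$ is odd, $D_0$ is commutative, and $\sigma$
fixes the center of $S$ elementwise. In this case let $s(S)$ be the
determinant of the component of $b$ in $S$. As $\sigma$ preserves the
determinant of $S$, the move \eqref{eq:move} changes neither the critical
components nor the numbers $s(S)$.

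Any two systems of $m^2$ matrix units in $M_m(D_0)$ are conjugate. Hence,
after a move \eqref{eq:move}, we may assume that
$\sigma(E_{ij})=E_{ji}$ on every $\sigma$-invariant component. We call
such a pair \emph{standard}. On an invariant component, $\sigma$ then
preserves the ring $D_0$ of scalar matrices, and the component $b_S$ of
$b$ is a scalar matrix, because $\sigma^2$ fixes the $E_{ij}$. If $S$ is
critical, then $b_S^2=1$, so $b_S=s(S)=\pm1$.

\begin{lemma}\label{le:A0}
Let $(\sigma,b)$ be a normalized pair with $s(S)=1$ for every critical
component $S$. Then $A$ has a $\lambda$-antiautomorphism with square
$\theta$.
\end{lemma}

\begin{proof}
We may assume that the pair is standard. For $x\in A_0$ put
$x^*=b^{-1}\sigma(x)$, so that $x^{**}=x$. It suffices to find
$u\in A_0^\times$ with $u^*=u$, for then \eqref{eq:move} gives the pair
$(\iota_u\sigma,1)$.

If $\sigma$ interchanges two components $S$ and $S'$, take $1_S+1_S^*$ as
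the part of $u$ in $S\times S'$. Let $S=M_m(D_0)$ be invariant. If
$d+d^*\neq0$ for some scalar matrix $d$, take $d+d^*$. Otherwise $d^*=-d$
for all $d$. Then $b_S=-1$ and $\sigma$ is the identity on $D_0$, which
is therefore commutative. If $m$ is even, take an invertible
skew-symmetric matrix. If $m$ is odd, then $S$ is critical, so $b_S=1$
(and the characteristic is $2$), and we take $1_S$.
\end{proof}

Given a $\lambda$-antiautomorphism $\rho$ of $D$ and $\gamma\in G$, an
element $g\in G$ is called \emph{critical} if $n(g)$ is odd and there is
$0\ne w\in D_{2g-\gamma}$ with
\begin{equation}\label{eq:critical}
\rho(l)w=wl\qquad\text{for all $l\in D_0$.}
\end{equation}
This forces $D_0$ to be commutative, so \eqref{eq:critical} then holds
for all $w\in D_{2g-\gamma}$. It also forces $\lambda|_F=\id$.

\begin{theorem}\label{th:criterion}
\textbf{\emph{(Existence criterion)}}\quad
Let $A=M_r(D)$ be a CSS over $K$ with multiplicity function $n$. If $D$
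has no $\lambda$-antiautomorphism, neither has $A$. Otherwise, let $\rho$
be any $\lambda$-antiautomorphism of $D$. Then $A$ has a
$\lambda$-antiautomorphism with square $\theta$ if and only if there are
$\gamma\in G$ and $c\in D_0^\times$ such that:
\begin{romanenumerate}
\item $n$ is symmetric about $\gamma$;
\item $\rho^2=\iota_c\theta$ and $\rho(c)c=\theta(\gamma)$;
\item $\rho(w)c=(-1)^g\theta(g)w$ for every critical $g$ and every
$w\in D_{2g-\gamma}$.
\end{romanenumerate}
If \textup{(i)} and \textup{(ii)} hold, then \textup{(iii)} holds up to a
sign that depends only on $g+T$. In particular, \textup{(iii)} may be
omitted if $\chr F=2$. It is void if $\lambda|_F\ne\id$ or $D_0$ is not
commutative.
\end{theorem}

\begin{proof}
The first assertion is in Lemma \ref{le:anti}. Let $(\sigma,b)$ be a
normalized pair, let $(\sigma,y)$ induce $(\rho,\gamma)$, and let
$c=y\sigma(y')b$. Then (i) and (ii) hold by Lemmas \ref{le:transport} and
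\ref{le:realize}. We claim that $g$ is critical if and only if
$S=S_{g+T}$ is a critical component, and that in this case
\begin{equation}\label{eq:sign}
\rho(w)c=s(S)(-1)^g\theta(g)w\qquad(w\in D_{2g-\gamma}).
\end{equation}
Both conditions require that $n(g)$ be odd and that $2g-\gamma\in T$,
that is, $\sigma(S)=S$, so assume this. Applying \eqref{eq:move} and
replacing $y$ by $yu^{-1}$ does not change $\rho$, $\gamma$ or $c$. Thus
we may assume that the pair is standard.

Let $e$ be a diagonal matrix unit of $S$, so $\sigma(e)=e$. Take
$0\neq v\in eAf$ of degree $g$, and put $w=y\sigma(v)v$. This is a
nonzero element of $D_{2g-\gamma}$. The relation $vl=l'v$ defines a
bijection $l\mapsto l'$ from $D_0$ onto $eA_0e$, and
\[
\rho(l)w=y\sigma(vl)v=y\sigma(v)\sigma(l')v,\qquad wl=y\sigma(v)l'v.
\]
So \eqref{eq:critical} holds if and only if $\sigma$ is the identity on
$eA_0e$, that is, if and only if $S$ is critical. In that case
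$bv=s(S)v$, whence $\sigma^2(v)=s(S)\theta(g)vb^{-1}$. Since $w$ and $y$
have the same parity,
\begin{align*}
\rho(w)&=(-1)^y(-1)^g\,y\sigma(v)\sigma^2(v)\sigma(y)y'\\
&=s(S)(-1)^g\theta(g)\,w\,(-1)^yb^{-1}\sigma(y)y'
=s(S)(-1)^g\theta(g)\,wc^{-1}.
\end{align*}
This is \eqref{eq:sign} for our $w$. It follows for $lw$, $l\in D_0$,
because $\rho(lw)c=\rho(w)c\rho(l)$ and $w\rho(l)=\rho^2(l)w=lw$. The
claim is proved.

Suppose that $\sigma^2=\theta$. By Lemma \ref{le:realize}(ii), we can
choose $y$ so as to induce the given $\rho$. The pair $(\sigma,1)$ is
normalized and all its $s(S)$ equal $1$, so (i)--(iii) hold.

Conversely, assume (i) and (ii). By Lemmas \ref{le:anti} and
\ref{le:realize}, some $(\sigma,y)$ induces $(\rho,\gamma)$. Write
$\sigma^2=\iota_b\theta$. By Lemma \ref{le:transport}, $y\sigma(y')b$ and
$c$ define the same inner automorphism of $D$. Multiplying $b$ by a
homogeneous element of $K$, we may assume that they are equal. Then
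$\deg b=0$, and (ii) gives $\sigma(b)b=1$. Now \eqref{eq:sign} proves the
assertion on signs. If (iii) holds, then $s(S)=1$ for every critical
component, and Lemma \ref{le:A0} applies.
\end{proof}

\begin{corollary}\label{co:class}
Let $\rho$ be a $\lambda$-antiautomorphism of a CDS $D$, and let
$N=\{\lambda(k)k:k\in F^\times\}$.
\begin{romanenumerate}
\item $D$ has a $\lambda$-antiautomorphism with square $\theta$ if and
only if $\rho^2=\iota_c\theta$ for some $c\in D_0^\times$ with
$\rho(c)c\in\theta(T)N$.
\item Some CSS in the class of $D$ has one if and only if the same holds
with $\theta(G)N$ in place of $\theta(T)N$.
\end{romanenumerate}
\end{corollary}

\begin{proof}
Necessity is clear from the theorem. For sufficiency, multiply $c$ by a
scalar to get $\rho(c)c=\theta(\gamma)$. In (i), $\gamma\in T$ and only
one coset of $T$ occurs, so either $c$ or $-c$ satisfies the third
condition of the theorem. In (ii), take any multiplicity function $n_1$
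and put $n(g)=n_1(g)+n_1(\gamma-g)$. It is symmetric about $\gamma$, and
$n(g)$ is even whenever $2g-\gamma\in T$, so there are no critical
elements.
\end{proof}

\begin{remark}
Two apparently wider problems are covered as well. The support of a
graded simple algebra with a degree preserving antiautomorphism generates
an abelian group \cite[Proposition 2.49]{EK}, so nonabelian groups give
nothing new. Also, let $\varepsilon$ be a commutation factor on a
finitely generated abelian group, with values in the ground field. By
\cite{scheunert},
$\varepsilon(g,h)=(-1)^{p(g)p(h)}\alpha(g,h)\alpha(h,g)^{-1}$ for a
parity $p$ and a bicharacter $\alpha$. A degree preserving linear
bijection satisfies
$\sigma(xy)=\varepsilon(\deg x,\deg y)\sigma(y)\sigma(x)$ if and only if
it is a superantiautomorphism for the product
$\alpha(\deg x,\deg y)^{-1}xy$.
\end{remark}

\section{Superinvolutions of the first kind}

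\noindent In this section and the next, all superantiautomorphisms are
linear over the base ring.

\subsection{The asymmetry}

Let $B$ be an Azumaya algebra, in the ordinary sense, over a commutative
ring $R$. Its \emph{Goldman element}
$\mathsf g=\sum x_i\otimes x_i'\in B\otimes_RB$ is defined by
$\sum x_ixx_i'=\Trd(x)$ for all $x\in B$. It satisfies $\mathsf g^2=1$
and $\mathsf g(x\otimes y)=(y\otimes x)\mathsf g$ (see
\cite[IV.4]{KO}). For an $R$-linear antiautomorphism $\varphi$ of $B$, in
the ordinary sense, put
\[
a_\varphi=\sum\varphi(x_i)x_i'.
\]
Over a field this is, up to conventions, the asymmetry of \cite{CT}. We
write $\Int(u)$ for conjugation by $u$.

\begin{lemma}\label{le:asym}
The element $a_\varphi$ is invertible, and
\[
\varphi^2=\Int(a_\varphi),\qquad \varphi(a_\varphi)a_\varphi=1,\qquad
a_{\Int(u)\varphi}=u\varphi(u)^{-1}a_\varphi\quad(u\in B^\times).
\]
If $R$ and $B$ are $G$-graded, then $\mathsf g$ has degree $0$, and so
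has $a_\varphi$ when $\varphi$ preserves degrees.
\end{lemma}

\begin{proof}
The identities can be checked after a faithfully flat extension. So let
$B=M_m(R)$ and $\varphi(x)=Qx^tQ^{-1}$. Then
$\mathsf g=\sum E_{ij}\otimes E_{ji}$ and $a_\varphi=Q(Q^t)^{-1}$, from
which they follow.

The grading defines a ring automorphism
$x\otimes h\mapsto x\otimes(h+\deg x)$ of $B\otimes_\bZ\bZ[G]$. The
reduced trace commutes with scalar extension and with ring automorphisms,
so it preserves degrees. The isomorphism $B\otimes_RB\to\End_R(B)$ that
takes $\mathsf g$ to $\Trd$ also preserves degrees. Hence
$\deg\mathsf g=0$.
\end{proof}

Let $A$ be a CSS over $K$, and write $\nu=\iota_z$ on $A$. Then
$z^2\in K$. If $z$ is even, $A$ is \emph{of even type}. An odd central
element commutes and anticommutes with $z$, so the ordinary center of $A$
is $K$. If $z$ is odd, $A$ is \emph{of odd type}. Then $z$ is central,
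$A=A^+\oplus A^+z$, and $A^+$ is graded simple with center $K$. By (b),
applied with the trivial parity, $A$ in the first case and $A^+$ in the
second are Azumaya algebras over $K$.

\begin{proposition}\label{pr:asym}
Let $\sigma$ be a superantiautomorphism of a CSS $A$. Then there are
$b\in A_0^\times$ and $\delta=\pm1$ such that
\[
\sigma^2=\iota_b\nu,\qquad \sigma(b)b=\delta.
\]
If $A^-=0$ or $A$ is of odd type, then $\delta=1$. If $A$ is of even
type, then $\sigma(z)=\delta z$.
\end{proposition}

\begin{proof}
If $A^-=0$, take $b=a_\sigma$. So assume $A^-\neq0$, whence
$\chr F\ne2$. As $\sigma$ commutes with $\nu$, we have
$\sigma(z)=\epsilon z$ with $\epsilon\in F$. From $\sigma(z^2)=z^2$ we
get $\epsilon^2=(-1)^z$.

For odd type, let $b$ be the asymmetry of $\sigma|_{A^+}$. Then
$\sigma(b)b=1$, and $\sigma^2$ agrees with $\iota_b\nu$ on $A^+$ and on
$z$.

For even type, put $\delta=\epsilon$ and extend scalars to
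$K[i]=K[t]/(t^2+1)$, with $\deg i=0$. The map $\varphi$ that equals
$\sigma$ on $A^+$ and $i\sigma$ on $A^-$ is an ordinary antiautomorphism,
with $\varphi^2=\sigma^2\nu$. The conjugation $i\mapsto-i$ carries
$\varphi$ to $\nu\varphi=\Int(z)\varphi$. By Lemma \ref{le:asym}, it
carries $a_\varphi$ to $z\sigma(z)^{-1}a_\varphi=\delta a_\varphi$. Hence
$a_\varphi=b$ if $\delta=1$, and $a_\varphi=ib$ if $\delta=-1$, with
$b\in A_0^\times$. The identities of Lemma \ref{le:asym} give the result.
\end{proof}

\subsection{Superinvolutions}

\begin{theorem}\label{th:firstkind}
For a CDS $D$ over $K$, the following are equivalent:
\begin{romanenumerate}
\item some CSS in the class of $D$ has a superinvolution of the first
kind;
\item $D$ has a superinvolution of the first kind;
\item $D^-=0$ and the class of $D$ has order at most $2$ in $BW_G(K)$.
\end{romanenumerate}
\end{theorem}

\begin{proof}
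Corollary \ref{co:class}, with $\theta=1$, shows that (i) and (ii) are
equivalent. The class of $D$ has order at most $2$ if and only if
$D\simeq D^s$. So (iii) implies (ii), by Proposition \ref{pr:asym} and
Corollary \ref{co:class}.

Let $\sigma$ be a superinvolution of $D$, and take $b$ and $\delta$ as in
Proposition \ref{pr:asym}. Then $\nu=\iota_b$, so $D$ is of even type and
$\sigma(b)=\delta b$. Thus $b^2=1$ in the division ring $D_0$. Hence
$b=\pm1$, $\nu=\id$ and $D^-=0$.
\end{proof}

If $\rho$ is a superinvolution of $D$, Theorem \ref{th:criterion} says
that $M_r(D)$ has one if and only if, for some $\gamma$ about which $n$
is symmetric and some $c=\pm1$, the map $\rho$ acts on $D_{2g-\gamma}$ as
$(-1)^gc$ for every critical $g$. For $G=\bZ_2$ and $D=F$ this is the
condition found in \cite{EV}: either $n(0)=n(1)$ or $n(0)n(1)$ is even.

\section{The graded Albert theorem}

\subsection{Division superalgebras}

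\begin{theorem}\label{th:albert}
\textbf{\emph{(Graded Albert Theorem)}}\quad
A CDS $D$ over $K$ has a superantiautomorphism with square $\nu$ if and
only if its class has order at most $2$ in $BW_G(K)$. Moreover, if a CSS
$A$ has a superantiautomorphism, then there is $h\in G$ such that
$M_2(A)$, graded by $\deg E_{12}=h$, has one with square $\nu$.
\end{theorem}

\begin{proof}
Necessity is clear. If $\rho$ is a superantiautomorphism of $D$, then
Proposition \ref{pr:asym} gives $\rho^2=\iota_c\nu$ with
$\rho(c)c\in\nu(T)$, and Corollary \ref{co:class}(i) applies.

If $A$ has a superantiautomorphism, then $n$ is symmetric about some $h$,
and $D$ has a superantiautomorphism $\rho$ with $\rho^2=\nu$. The
multiplicity function of $M_2(A)$ is $n(g)+n(g+h)=n(g)+n(-g)$. Theorem
\ref{th:criterion} applies with $\gamma=0$ and $c=1$, as there are no
critical elements.
\end{proof}

\subsection{The exact range}

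Put $\bar G=G/H$. There are two ways in which the passage to $M_2(A)$ can
be necessary. Over algebraically closed fields, sign conditions like the
one in the first example occur in the classification results of
\cite[Chap.~2]{EK}.

\begin{example}\label{ex:four}
Let $\chr F\neq2$, and let $h_1,h_2\in G$ generate a subgroup
$\bZ_4\times\bZ_4$ of $\bar G$. Let $D$ be generated over $K$ by
anticommuting elements $X,Y$ of degrees $2h_1,2h_2$, whose squares are
nonzero elements of $K$. The basis elements $1,X,Y,XY$ have distinct
degrees modulo $H$, so $D$ is a CDS with $D_0=F$. Let $\rho$ be its
quaternion conjugation. Define $A=M_6(D)$ by
\[
n(0)=3,\qquad n(h_1)=n(h_2)=n(h_1+h_2)=1.
\]
Then $n$ is symmetric about $\gamma$ precisely when $\gamma\in T$. In
particular, $A$ has a superantiautomorphism. For $\gamma\in T$, the
elements $g=0,h_1,h_2,h_1+h_2$ are critical, and $2g-\gamma$ runs through
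$T/H$. Condition (iii) of Theorem \ref{th:criterion}, with $\theta=\nu$,
would make $\rho$ act by the same scalar on $1,X,Y,XY$. So $A$ has no
superantiautomorphism with square $\nu$. The same argument applies to
$M_m(A)$, with matrix units of degree $0$, for every odd $m$.
\end{example}

\begin{example}\label{ex:odd}
Suppose that $-1$ is not a square in $F$, and let $h$ be odd with
$2h\notin H$. Take $D=K$ and $A=M_2(K)$, with $n(0)=n(h)=1$. Then $n$ is
symmetric about $\gamma$ precisely when $\gamma\in h+H$. So $A$ has a
superantiautomorphism, but condition (ii) of Theorem \ref{th:criterion},
with $\theta=\nu$, reads $c^2=-1$ and has no solution.
\end{example}

To prove that nothing else goes wrong, we must control condition (iii).
Let $D$ be a CDS with a superantiautomorphism $\rho$ such that
$\rho^2=\nu$ and $\rho$ is the identity on $L=D_0$. Then $L$ is a field,
and $T$ acts on $L$ by conjugation. Let $T_0$ be the kernel of this
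action. For $t\in T_0$, the map $\rho$ acts on $D_t$ as multiplication by
an element $q(t)\in L$, with $q(t)^2=(-1)^t$. The function $q$ is
constant on the cosets of $H$, and $q(0)=1$.

\begin{lemma}\label{le:quadratic}
In this situation $2T_0\subseteq H$, and for each $s\in T_0\setminus H$
there is $t\in T_0$ with $q(s+t)=-q(s)q(t)$.
\end{lemma}

\begin{proof}
Let $s,t\in T_0$, $0\ne X\in D_s$ and $Y\in D_t$. Applying $\rho$ to $XY$
we get
\[
\iota_X(Y)=\beta(s,t)Y,\qquad \beta(s,t)=q(s)q(t)q(s+t)^{-1}=\pm1.
\]
In particular $\beta(2s,t)=1$. So it suffices to show that $s\in H$
whenever $\beta(s,t)=1$ for all $t\in T_0$.

For any $t\in T$, the automorphism $\iota_X$ acts on $D_t$ as left
multiplication by some $\kappa(t)\in L^\times$, because it fixes $L$. We
have $\kappa(t+t')=\kappa(t)\,t(\kappa(t'))$, and $\kappa=1$ on $T_0$.
Thus $\kappa$ is a cocycle of the finite group $T/T_0$, which acts
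faithfully on $L$. By Hilbert's Theorem 90, $\kappa(t)=t(l)l^{-1}$ for
some $l\in L^\times$. Then $\iota_{lX}=\id$, so $lX\in K$ and $s\in H$.
\end{proof}

\begin{theorem}\label{th:range}
\textbf{\emph{(Range of the Graded Albert Theorem)}}\quad
Every CSS over $K$ that has a superantiautomorphism has one with square
$\nu$ if and only if both of the following conditions hold:
\begin{enumerate}
\item[\textup{(A)}] $\chr F=2$, or $\bar G$ has no subgroup isomorphic to
$\bZ_4\times\bZ_4$;
\item[\textup{(B)}] $-1$ is a square in $F$, or every odd element of
$\bar G$ has order $2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions are necessary by Examples \ref{ex:four} and \ref{ex:odd}.
Assume that they hold, and let $A=M_r(D)$ have a superantiautomorphism.
We check the conditions (i)--(iii) of Theorem \ref{th:criterion} for
$\theta=\nu$. Note that (iii) reads $\rho(w)c=w$.

Suppose first that $p\ne0$ and $-1$ is not a square. The odd elements
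generate $G$, so $2G\subseteq H$ by (B). Choose $\rho$ with $\rho^2=\nu$
(Theorem \ref{th:albert}), and take $\gamma=0$, $c=1$. Then (i) and (ii)
hold. If $g$ is critical, then $D_{2g}=D_0w$ with $0\ne w\in K$. By
\eqref{eq:critical}, $\rho$ is the identity on $D_0$, hence on $D_{2g}$.
So (iii) holds.

In the remaining case every element of $\nu(G)$ is a square in $F$. By
Proposition \ref{pr:asym}, (ii) can then be satisfied for any $\rho$ and
any $\gamma$. By Lemma \ref{le:anti}, (i) holds for some $\gamma$. This
finishes the proof if $\chr F=2$, or if there are no critical elements.

Otherwise $\iota_w^{-1}\rho$ is the identity on $D_0$ for some $w$, by
\eqref{eq:critical}. We take this map as our $\rho$. Solving (ii) with
$\gamma=0$ gives $c^2=1$, so $\rho^2=\nu$, and $T_0$ and $q$ are defined.
The values of $q$ lie in $F$. For $\gamma\in G$ put
\[
\Sigma_\gamma=\{2g-\gamma: n(g)\text{ is odd}\}\cap T_0.
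\]
The critical elements are the $g$ with $n(g)$ odd and $2g-\gamma\in T_0$.
It suffices to find $\gamma$ such that $n$ is symmetric about $\gamma$
and $q$ is constant on $\Sigma_\gamma$. Indeed, if $\Sigma_\gamma$ is
nonempty, the inverse $c$ of this constant satisfies (ii) and (iii),
since the elements of $\Sigma_\gamma$ have the parity of $\gamma$.

Start with any $\gamma$ satisfying (i), and assume
$\Sigma_\gamma\ne\emptyset$. For $t\in T_0$, the element $\gamma-t$ also
satisfies (i), and $\Sigma_{\gamma-t}=\Sigma_\gamma+t$. So we may assume
that $0\in\Sigma_\gamma$. Then $\gamma\in2G$ and
$\Sigma_\gamma\subseteq2G\cap T_0$. By Lemma \ref{le:quadratic}, the
image of $2G\cap T_0$ in $\bar G$ is a subgroup of $2\bar G$ killed by
$2$. If it contained two independent elements $2h_1,2h_2$, then $h_1,h_2$
would generate $\bZ_4\times\bZ_4$, contrary to (A). Hence
\[
\Sigma_\gamma\subseteq H\cup(s+H)\qquad\text{for some even $s\in T_0$.}
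\]
If $q(s)=1$, then $q$ is constant on $\Sigma_\gamma$. If $q(s)=-1$, then
$s\notin H$, and Lemma \ref{le:quadratic} gives $t\in T_0$ with
$q(s+t)=q(t)$. Then $q$ is constant on $\Sigma_{\gamma-t}$.
\end{proof}

\subsection{Commutative base rings}

Let $R$ be a commutative $G$-graded ring with $R^-=0$ and
$2\in R^\times$. An \emph{Azumaya superalgebra} is a graded $R$-algebra
$A$, faithfully projective as a module, such that the canonical map
$A\wotimes A^s\to\End_R(A)$ is bijective. We use the usual Morita theory
of these algebras (see \cite{caen}). The class of $A$ has order at most
$2$ precisely when $A\wotimes A\simeq\End_R(P)$ for a graded faithfully
projective module $P$.

The fibres of $A$ at the prime ideals of $R$ are central simple
$\bZ_2$-graded algebras. Their dimension is a square for even type and
twice a square for odd type \cite[Chap.~IV]{lam}. So an idempotent of $R$
separates the two types. It has degree $0$, being fixed by the
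automorphism used in Lemma \ref{le:asym}. We may therefore treat the
types separately. For even type, $A$ is an Azumaya algebra, so locally on
$R$ we have $\nu=\iota_z$ for an even unit $z$. For odd type, $A^+$ is an
Azumaya algebra, $A=A^+\otimes_RZ$ with $Z$ the centralizer of $A^+$, and
locally $Z=R\oplus Rz$ for an odd central unit $z$.

In both cases the modules $Rz$ glue to a graded invertible submodule of
$A$, on which a superantiautomorphism $\sigma$ acts by some
$\epsilon\in R_0$. The proof of Proposition \ref{pr:asym} now applies,
the identities that involve $z$ being checked locally. After splitting
$R$ by the idempotent $(1+\epsilon)/2$ in the even case, it gives
$b\in A_0^\times$ with $\sigma^2=\iota_b\nu$ and $\sigma(b)b=\pm1$. The
sign is $+$ if $p=0$.

\begin{theorem}\label{th:rings}
The class of an Azumaya superalgebra $A$ over $R$ has order at most $2$
if and only if it contains an algebra with a superantiautomorphism of
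square $\nu$. Such an algebra can be chosen with four times the rank of
$A$.
\end{theorem}

\begin{proof}
An algebra with a superantiautomorphism is isomorphic to its
superopposite, which gives one implication. For the other we adapt the
construction of \cite{KPS}. First we find a unit
$\omega\in(A\wotimes A)_0$ such that
\begin{equation}\label{eq:omega}
\omega(x\otimes y)=(-1)^{xy}\bigl(y\otimes\nu(x)\bigr)\omega.
\end{equation}
For even type, let $\omega$ be the Goldman element of $A$, viewed in
$A\wotimes A$. In the identity
$\sum x_ix\otimes x_i'y=\sum yx_i\otimes xx_i'$, compare the terms whose
first factor has a given parity. This gives \eqref{eq:omega}. Hence the
left and the right ideal generated by $\omega$ coincide. This graded
ideal is nonzero in every fibre, so $\omega$ is a unit. For odd type, the
element $j=z^{-2}(z\otimes z)$ is independent of the local choice of $z$,
has degree $0$, and satisfies $j^2=-1$. Conjugation by $1+j$ takes
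$z\otimes1$ to $-1\otimes z$ and $1\otimes z$ to $z\otimes1$. So we take
for $\omega$ the product of $1+j$ and the Goldman element of $A^+$.

Let $A\wotimes A\simeq\End_R(P)$. Then $P$ is an invertible
$(A,A^s)$-bimodule of the same rank as $A$, with
$x\cdot m=(x\otimes1)m$ and $m\cdot y=(-1)^{my}(1\otimes y)m$. Let
\[
B=\begin{pmatrix}A&P\\P^{-1}&A^s\end{pmatrix},\qquad
e=\begin{pmatrix}1&0\\0&0\end{pmatrix}
\]
be its Morita ring and first idempotent. Relative to the idempotent
$1-e$, the algebra $B^s$ is the Morita ring of the bimodule obtained from
$P$ by interchanging the two factors of $A\wotimes A$. By
\eqref{eq:omega}, $m\mapsto\omega m$ is an isomorphism from the first
bimodule onto the second, semilinear with respect to $\nu$ on the left
and the identity on the right. Therefore $B$ has a superantiautomorphism
$\sigma$ with $\sigma(e)=1-e$. As explained above, we may assume that
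$\sigma^2=\iota_b\nu$ with $\deg b=0$ and $\sigma(b)b=\pm1$. Note that
$b$ commutes with $e$.

If $\sigma(b)b=1$, the unit $u=e+b^{-1}(1-e)$ satisfies $\sigma(u)=bu$,
and $(\iota_u\sigma)^2=\iota_{u\sigma(u)^{-1}b}\,\nu=\nu$.

If $\sigma(b)b=-1$, grade $M_2(R)$ by giving $E_{12}$ an odd degree. It
has the superinvolution $\tau$ that interchanges $E_{11}$ and $E_{22}$,
negates $E_{12}$ and fixes $E_{21}$. With $b'=E_{11}-E_{22}$ we have
$\tau^2=\iota_{b'}\nu$ and $\tau(b')b'=-1$. So
$(\sigma\otimes\tau,b\otimes b')$ is a normalized pair on
$B\wotimes M_2(R)$. It interchanges the orthogonal idempotents
$e_1=e\otimes E_{11}$ and $e_2=(1-e)\otimes E_{22}$. The corner defined
by $e_1+e_2$ has the same class and rank as $B$, and the preceding
paragraph applies to it.
\end{proof}

Over rings one cannot expect a statement about $A$ itself. Even for
trivial gradings, the factor four in the rank cannot be lowered in
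general \cite{AFW}.

\section{Superinvolutions of the second kind}

\noindent Let $\lambda$ be an automorphism of order $2$ of the graded
field $K$, and let $K'$ be its fixed graded field. We allow $\lambda$ to
be trivial on $F$. Choose a homogeneous $\xi$ with $\lambda(\xi)\ne\xi$.
Since $\xi-\lambda(\xi)$ is invertible, $K=K'\oplus K'\xi$. For the same
reason Galois descent holds: a graded $K$-module with a degree preserving
semilinear involution is obtained from its fixed elements by extension of
scalars.

For a CSS $A$ over $K$, let $\bar A=\{\bar x:x\in A\}$ be a copy of $A$
on which $K$ acts through $\lambda$. As in \cite{EV}, the
\emph{corestriction} $\cor(A)$ is the fixed subalgebra of the semilinear
automorphism
\[
\pi(\bar x\otimes y)=(-1)^{xy}\bar y\otimes x
\]
of $\bar A\wotimes_KA$. By descent it is a CSS over $K'$. The idempotent
$\bar f\otimes f$ cuts out $\cor(D)$, so $\cor(A)$ and $\cor(D)$ have the
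same class. The next proof adapts the classical argument of
\cite[\S3.B]{kmrt}.

\begin{theorem}\label{th:riehm}
\textbf{\emph{(Graded Albert-Riehm Theorem)}}\quad
Let $A=M_r(D)$ be a CSS over $K$. The following are equivalent:
\begin{romanenumerate}
\item $\cor(A)$ is trivial in $BW_G(K')$;
\item $D$ has a superinvolution extending $\lambda$;
\item some CSS in the class of $A$ has a superinvolution extending
$\lambda$.
\end{romanenumerate}
If $\lambda|_F\ne\id$, then $A$ itself has such a superinvolution if and
only if $\cor(A)$ is trivial and $n$ is symmetric about some
$\gamma\in G$.
\end{theorem}

\begin{proof}
Assertions (ii) and (iii) are equivalent by Corollary \ref{co:class}. Put
$E=\bar D\wotimes_KD$.

Let $\tau$ be a superinvolution as in (ii). Then $D$ is a right
$E$-module with $x\cdot(\bar d\otimes d')=(-1)^{dx}\tau(d)xd'$, and
$\tau(x\cdot a)=\tau(x)\cdot\pi(a)$ for $a\in E$. So the $\tau$-fixed
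elements form a graded $\cor(D)$-module $W$, whose rank over $K'$ is the
rank of $D$ over $K$. By simplicity and a count of ranks,
$\cor(D)\simeq\End_{K'}(W)$, acting on the right. This gives (i).

Conversely, let $\cor(D)\simeq\End_{K'}(W)$, acting on the right. Then
$P=W\otimes_{K'}K$ is a graded right $E$-module of the same $K$-rank as
$D$. The map $t=\id\otimes\lambda$ satisfies
$t(m\cdot a)=t(m)\cdot\pi(a)$. Fix a nonzero homogeneous $m\in W$. The
map $d\mapsto m\cdot(1\otimes d)$ from $D$ to $P$ is injective, hence
bijective. So we can define a degree preserving, $\lambda$-semilinear map
$\tau:D\to D$ by
\[
m\cdot(\bar d\otimes1)=m\cdot(1\otimes\tau(d)).
\]
Since $\bar D\otimes1$ and $1\otimes D$ supercommute,
$\tau(dd')=(-1)^{dd'}\tau(d')\tau(d)$. Applying $t$ to the defining
relation gives
$m\cdot(1\otimes d)=m\cdot(\overline{\tau(d)}\otimes1)$, so
$\tau^2=\id$. This proves (ii).

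The last assertion follows from Theorem \ref{th:criterion}, with
$\rho=\tau$ and $c=1$, because there are no critical elements.
\end{proof}

\begin{remark}
For $G=\bZ_2$, every multiplicity function is symmetric about $0$, and we
recover the graded Albert-Riehm Theorem of \cite{EV}. Examples in that
paper show that a trivial corestriction does not produce a
superantiautomorphism of the second kind with square $\nu$. Theorem
\ref{th:criterion} supplies the exact condition. Let $K$ be a trivially
graded field, and let $\rho$ be any $\lambda$-antiautomorphism of $D$.
Then $A$ has a $\lambda$-antiautomorphism with square $\nu$ if and only
if $\rho^2=\iota_c\nu$ for an even $c$, and either $\rho(c)c$ is a norm
from $K$ to $K'$, or $-\rho(c)c$ is a norm and $A$ contains an odd unit.
\end{remark}

\end{document}
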